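\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Expansive $\Z^2$-actions on one-dimensional compacta]{On expansive $\Z^2$-actions on chainable continua and hereditarily indecomposable compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B45; Secondary 37B05, 54F15}
\keywords{expansive action, inverse limit, Knaster continuum, hereditarily indecomposable, crooked map}

\begin{abstract}
Neither a nondegenerate tree-like continuum nor a hereditarily indecomposable compactum of positive dimension admits an expansive homeomorphism. We prove that both theorems fail for a pair of commuting homeomorphisms. The Knaster continuum $K_n$ admits an expansive $\Z^d$-action if and only if $d\ge2$ and $n$ is not a prime power. In particular, $\Z^2$ acts expansively on a chainable, nonseparating plane continuum. We also construct an expansive $\Z^2$-action on a one-dimensional hereditarily indecomposable compactum.
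\end{abstract}

\maketitle

\section{Introduction}
An action of a group $G$ on a compact metric space $X$ is \emph{expansive} if there is $c>0$ such that any two distinct points are moved more than $c$ apart by some element of $G$. A basic problem is to decide which groups can act expansively on which spaces; see \cite[Question 1.1]{LSXX}. For $G=\Z$ there are strong topological obstructions. Ma\~n\'e \cite{Mane} showed that $X$ must be finite-dimensional. Among nondegenerate continua, Kato excluded the Suslinian ones (see \cite{LSXX}) and the chainable ones \cite{Kato}, and Mouron \cite{Mouron} excluded all tree-like ones. Kato and Mouron \cite{KM} excluded all hereditarily indecomposable compacta of positive dimension.

Which of these obstructions remain in force for $\Z^2$? Shi and Zhou \cite{SZ} proved that no $\Z^d$ acts expansively on an arc or a circle, but that $\Z^2$ acts expansively on an infinite-dimensional torus. Meyerovitch and Tsukamoto \cite{MT} then found a version of Ma\~n\'e's theorem for $\Z^d$ in terms of mean dimension. Liang, Shi, Xie and Xu \cite{LSXX} showed that the obstruction for Suslinian continua persists for all finitely generated groups of subexponential growth. To our knowledge, the chainable, tree-like and hereditarily indecomposable cases have remained undecided. We show that all three of these obstructions disappear.

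Let $K_n$ be the Knaster continuum obtained as the inverse limit of the standard interval map with $n$ full laps. The following is a restatement of Theorem \ref{t:knaster}.

\begin{theorem}\label{t:A}
Let $n\ge2$ and $d\ge1$. The continuum $K_n$ admits an expansive $\Z^d$-action if and only if $d\ge2$ and $n$ is not a power of a prime.
\end{theorem}

Thus $\Z^2$ acts expansively on $K_6$, which is chainable and embeds in the plane without separating it, while no $\Z^d$ acts expansively on the bucket handle $K_2$. Knaster continua contain many arcs. Our second result, a restatement of Theorem \ref{t:bing}, concerns spaces that contain none.

\begin{theorem}\label{t:B}
There is a one-dimensional hereditarily indecomposable compactum that admits an expansive $\Z^2$-action.
\end{theorem}

Hereditary indecomposability requires folds at all scales, whereas expansiveness requires that the layers of each fold be told apart by observations of a fixed precision. In Section \ref{s:coding} we run many copies of one crooked graph map side by side. While one copy moves, the others record its position in a code that can be read at low precision. Changing the code makes further copies move, and their positions are recorded in the same way. A counting argument shows that finitely many copies suffice; see Lemma \ref{l:coding}. In Section \ref{s:bing} we iterate this construction and let the second generator shift the copies.

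The crooked maps that we use are due to Ko\'scielniak, Oprocha and Tuncali \cite{KOT}, whose work continues \cite{MincTransue} and \cite{KTT}. The ambient action, a coordinatewise expansive map together with the shift, is of the kind used in \cite{SZ}. Constructions by nested blocks are standard in mean dimension theory, and \cite{MT} gives expansive $\Z^2$-actions with positive mean dimension in every direction.

The compactum in Theorem \ref{t:B} is not connected. It therefore refutes the $\Z^2$-version of the theorem of \cite{KM}, which is stated for compacta, but we do not decide whether $\Z^2$ can act expansively on a hereditarily indecomposable continuum, such as the pseudo-arc.

\section{Preliminaries}
All maps are continuous. A \emph{compactum} is a nonempty compact metric space, and a \emph{continuum} is a connected compactum. A compactum is \emph{hereditarily indecomposable} if, of any two intersecting subcontinua, one contains the other. A \emph{graph} is a connected finite one-dimensional simplicial complex with a path metric. A map $f:P\to P$ is \emph{exact} if every nonempty open set is mapped onto $P$ by some iterate. It is \emph{mixing} if, for all nonempty open $U$ and $V$, the set $f^n(U)$ meets $V$ for all large $n$. We write
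\[
\varprojlim(Y,f)=\{(y_0,y_1,\dots): y_k\in Y,\ f(y_{k+1})=y_k\text{ for all }k\}.
\]
Let $\T=\R/\Z$, and let $\|x\|$ be the distance from $x\in\T$ to $0$. A \emph{torus} is a finite power of $\T$ with the maximum metric.

We pass from commuting maps to homeomorphisms by the standard device used in \cite{Boronski}; compare also \cite[Proposition 4.1]{BMS}.

\begin{proposition}\label{p:ext}
Let $f$ and $g$ be commuting maps of a compactum $Y$. Suppose that there is $c>0$ such that for all $y\ne y'$ we have $d(f^ig^jy,f^ig^jy')>c$ for some $i,j\ge0$. Then $f$ and $g$, applied coordinatewise, generate an expansive $\Z^2$-action on $\varprojlim(Y,f\circ g)$.
\end{proposition}
\begin{proof}
The two induced maps commute and their composition is the shift homeomorphism, so both are homeomorphisms. Given two distinct points of the inverse limit, a negative power of the shift makes their zeroth coordinates distinct. A further element of the action moves these coordinates more than $c$ apart.
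\end{proof}

The restriction of an expansive action to a subgroup of finite index is expansive, because finitely many coset representatives act equicontinuously. We will also need the following result.

\begin{proposition}[{\cite[Lemma 4.4]{MT}}]\label{p:metric}
If $\Z^d$ acts expansively on a compactum $X$, then there are $\alpha>1$ and a compatible metric $d'$ with the following property. If $l\ge1$ and $d'(x,y)\ge\alpha^{-l}$, then $d'(gx,gy)\ge1/(4\alpha)$ for some $g\in[-l,l]^d\cap\Z^d$.
\end{proposition}

\section{Expansive actions on Knaster continua}
Let $I$ be the arc obtained from $\T$ by identifying $x$ with $-x$, with the metric
\[
d([x],[y])=\min\{\|x-y\|,\|x+y\|\}.
\]
Put $w_n[x]=[nx]$ and $K_n=\varprojlim(I,w_n)$. Note that $w_p\circ w_q=w_{pq}$.

We begin with the well-known fact that the game of Y cannot end in a draw; the proof by Sperner's lemma can be found in \cite{HMS}. For $m\ge1$ let $\Delta_m=\{(i,j)\in\Z^2:i,j\ge0,\ i+j\le m\}$. Call two points adjacent if their difference is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. This defines a triangulation of a triangle.

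\begin{proposition}\label{p:Y}
If $\Delta_m$ is colored with two colors, then some connected set of one color meets all three sides $i=0$, $j=0$ and $i+j=m$.
\end{proposition}
\begin{proof}
Otherwise, label each point with the first side missed by its monochromatic component. No point is labeled with a side on which it lies. By Sperner's lemma, some small triangle has three different labels. Two of its vertices have the same color, hence the same component and the same label, a contradiction.
\end{proof}

\begin{lemma}\label{l:pq}
Let $p,q\ge2$ be relatively prime, and let $0<c<1/(p+q)$. If $d(w_p^iw_q^j[x],w_p^iw_q^j[y])\le c$ for all $i,j\ge0$, then $[x]=[y]$.
\end{lemma}
\begin{proof}
Fix $m$. Color each $(i,j)\in\Delta_m$ with an element $u\in\{x-y,x+y\}$ such that $\|p^iq^ju\|\le c$. Let $M$ be the set given by Proposition \ref{p:Y}, and let $u$ be its color. For $(i,j)\in M$, let $\xi(i,j)\in[-c,c]$ represent $p^iq^ju$. Each of the numbers
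\[
\xi(i+1,j)-p\xi(i,j),\quad \xi(i,j+1)-q\xi(i,j),\quad q\xi(i+1,j)-p\xi(i,j+1),
\]
when defined, is an integer of absolute value less than $1$, and so is zero. Since $M$ is connected, $\xi(i,j)/(p^iq^j)$ has a constant value $a\in\R$ on $M$.

The set $M$ contains points of the form $(i,0)$ and $(0,j)$. Hence $p^i(u-a)=q^j(u-a)=0$ in $\T$. As $p$ and $q$ are relatively prime, $u=a$ in $\T$. The set $M$ also meets the side $i+j=m$, so $|a|\le2^{-m}c$. Therefore $d([x],[y])\le2^{-m}c$ for every $m$.
\end{proof}

For the converse we use the solenoid $\Sigma_n=\varprojlim(\T,x\mapsto nx)$. The natural surjection $\pi:\Sigma_n\to K_n$ has fibers $\{x,-x\}$. The formula $\iota(t)=(t/n^k \bmod 1)_{k\ge0}$ defines an injective homomorphism $\iota:\R\to\Sigma_n$ with dense image. Hence $\gamma=\pi\circ\iota$ maps $[0,\infty)$ injectively and uniformly continuously onto a dense subset of $K_n$.

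\begin{theorem}[see \cite{Kwapisz}]\label{t:lift}
For every homeomorphism $h$ of $K_n$ there is a homeomorphism $\tilde h$ of $\Sigma_n$ with $\pi\circ\tilde h=h\circ\pi$. Every homeomorphism of $\Sigma_n$ that fixes $0$ has the form $x\mapsto Ax+\iota(b(x))$, where $A$ is a continuous group automorphism and $b:\Sigma_n\to\R$ is continuous.
\end{theorem}

\begin{theorem}\label{t:knaster}
For $n\ge2$, the continuum $K_n$ admits an expansive $\Z^d$-action if and only if $d\ge2$ and $n$ is not a prime power.
\end{theorem}
\begin{proof}
If $n$ is not a prime power, write $n=pq$ with $p,q\ge2$ relatively prime. Lemma \ref{l:pq} and Proposition \ref{p:ext} give an expansive $\Z^2$-action on $K_n$. Additional generators may act trivially. The case $d=1$ is excluded by \cite{Kato}, since $K_n$ is chainable.

Now let $n$ be a power of a prime $p$, and suppose that $G=\Z^d$ acts expansively on $K_n$. The group $\Sigma_n$ is dual to $\Z[1/p]$. So its automorphisms are the multiplications by $\pm p^m$, $m\in\Z$, and it has at most two points with $x=-x$. By Theorem \ref{t:lift}, $G$ permutes the images of these points in $K_n$. After passing to a subgroup of index at most two, we may assume that $G$ fixes $\pi(0)$.

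By Theorem \ref{t:lift} again, each $h\in G$ satisfies $h\circ\gamma=\gamma\circ\bar h$ on $[0,\infty)$, where
\[
\bar h(t)=\bigl|\pm p^{m(h)}t+b(\iota(t))\bigr|.
\]
Since $\gamma$ is injective, $h\mapsto\bar h$ is an action of $G$ by homeomorphisms of $[0,\infty)$. The function $\bar h(t)-p^{m(h)}t$ is bounded, and consequently $m:G\to\Z$ is a homomorphism.

We claim that the kernel of $m$ acts trivially. Suppose that $m(h)=0$ and $\bar h(t)\ne t$ for some $t$. Let $J$ be the interval with end points $t$ and $\bar h(t)$, and let $M=\sup_s|\bar h(s)-s|<\infty$. For every $g\in G$ the interval $\bar g(J)$ has end points $\bar g(t)$ and $\bar h(\bar g(t))$, so its length is at most $M$.

Take $\alpha$ and $d'$ from Proposition \ref{p:metric}. Choose $\delta>0$ so that $|s-s'|\le\delta$ implies $d'(\gamma(s),\gamma(s'))<1/(4\alpha)$. For each $g\in[-l,l]^d\cap\Z^d$, cut $\bar g(J)$ into at most $M/\delta+1$ intervals of length at most $\delta$, and pull the cut points back to $J$. This divides $J$ into at most $(M/\delta+1)(2l+1)^d$ intervals. By Proposition \ref{p:metric}, the image of each under $\gamma$ has $d'$-diameter at most $\alpha^{-l}$. Letting $l\to\infty$, we find that $\gamma(J)$ is a point, which is false. Thus $\bar h$ is the identity, and so is $h$.

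The image of $G$ in the homeomorphism group of $K_n$ is therefore cyclic. Its generator is an expansive homeomorphism, contrary to \cite{Kato}.
\end{proof}

\section{Preliminary results on crooked maps}

\begin{definition}
A map $\kappa:Y\to E$ between compacta is \emph{$\epsilon$-crooked} if, for any two intersecting continua $A,B\subset Y$, one of the sets $\kappa(A)$, $\kappa(B)$ lies in the open $\epsilon$-neighborhood of the other.
\end{definition}

The following properties are immediate from the definition.

\begin{proposition}\label{p:crooked}
Let $\kappa$ be $\epsilon$-crooked. Then $\kappa\circ\vartheta$ is $\epsilon$-crooked for every map $\vartheta$, and $L\circ\kappa$ is $\lambda\epsilon$-crooked for every $\lambda$-Lipschitz map $L$ with $\lambda>0$. Every map within $\eta$ of $\kappa$ is $(\epsilon+2\eta)$-crooked.
\end{proposition}

\begin{theorem}[\cite{KOT}]\label{t:KOT}
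Let $f$ be an exact piecewise linear map of a graph $P$. There are mixing maps $F:P\to P$, arbitrarily close to $f$, such that $\varprojlim(P,F)$ is hereditarily indecomposable.
\end{theorem}

\begin{proposition}\label{p:iterate}
Suppose that $\varprojlim(P,F)$ is hereditarily indecomposable. For every map $\varphi:P\to E$ and every $\epsilon>0$ there is $m$ such that $\varphi\circ F^m$ is $\epsilon$-crooked.
\end{proposition}
\begin{proof}
Otherwise, for each $m$ choose intersecting continua $A_m,B_m\subset P$ for which the condition fails. Consider their images under $x\mapsto(F^mx,\dots,Fx,x,x,\dots)$. Along a subsequence, these images converge in the Hausdorff metric to intersecting subcontinua $A,B$ of the inverse limit. One of them contains the other, say $A\subset B$. Looking at zeroth coordinates, we see that $\varphi F^m(A_m)$ lies in the $\epsilon$-neighborhood of $\varphi F^m(B_m)$ for some $m$, a contradiction.
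\end{proof}

The next two propositions are standard. We include their proofs to fix the constants.

\begin{proposition}\label{p:shadow}
Let $\rho$ be multiplication by an integer $\lambda\ge2$ on a torus $E$. Let $y_t:Q\to E$, $t\ge0$, be maps with $d(y_{t+1},\rho\circ y_t)\le\eta<1/2$. Then there is a map $\Phi:Q\to E$ such that $d(\rho^t\circ\Phi,y_t)\le\eta$ for all $t$. If $g:Q\to Q$ satisfies $y_t\circ g=y_{t+N}$ for all $t$, then $\Phi\circ g=\rho^N\circ\Phi$.
\end{proposition}
\begin{proof}
Let $e_t$ be the real vector of norm at most $\eta$ representing $y_{t+1}-\rho\circ y_t$. It depends continuously on the point of $Q$. Put $\Phi_t=y_t+\sum_{s\ge0}\lambda^{-s-1}e_{t+s}$. Then $d(\Phi_t,y_t)\le\eta$ and $\rho\circ\Phi_t=\Phi_{t+1}$. Under the last hypothesis, $\Phi_0\circ g=\Phi_N$. Take $\Phi=\Phi_0$.
\end{proof}

\begin{proposition}\label{p:factor}
For every graph $P$ and every $\delta>0$, all sufficiently small $r>0$ have the following property. Let $Q,E$ be compacta, and let $\Phi:Q\to E$ and $\tau:Q\to P$ be maps such that $\Phi(z)=\Phi(z')$ implies $d(\tau(z),\tau(z'))<r$. Then there is a map $\vartheta$ from a neighborhood of $\Phi(Q)$ to $P$ with $d(\vartheta\circ\Phi,\tau)<\delta$.
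\end{proposition}
\begin{proof}
Embed $P$ as a polyhedron in $\R^3$, and fix a retraction of a neighborhood onto $P$. Take $r$ so small that, for each $x\in P$, the convex hull of the $r$-ball about $x$ in $P$ is retracted into the $\delta$-ball about $x$. By compactness there is $s>0$ such that $d(\Phi(z),\Phi(z'))<s$ implies $d(\tau(z),\tau(z'))<r$. Cover $\Phi(Q)$ by finitely many open $s$-balls with centers $\Phi(z_a)$, and take a subordinate partition of unity $(\psi_a)$ on their union. Near $\Phi(Q)$, define $\vartheta$ as $\sum_a\psi_a\,\tau(z_a)$ followed by the retraction.
\end{proof}

\section{The Coding Lemma}\label{s:coding}

\begin{definition}
Let $\rho$ be multiplication by an integer $\lambda\ge2$ on a torus $E$. A \emph{model} in $(E,\rho)$ is a triple $(P,f,\varphi)$, where $f$ is an exact piecewise linear map of a graph $P$, and $\varphi:P\to E$ is a nonconstant map with $\varphi\circ f=\rho\circ\varphi$.
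\end{definition}

A map applied to every coordinate of a product will be denoted by the same letter as the map itself.

\begin{lemma}[Coding Lemma]\label{l:coding}
Let $(P,f,\varphi)$ be a model in $(E,\rho)$, and let $\epsilon>0$. Then there exist integers $k,n\ge2$, a model $(P',f',\varphi')$ in $(E^k,\rho^n)$, a compact neighborhood $U$ of $\varphi'(P')$ in $E^k$, and an $\epsilon$-crooked map $\kappa:P\to\varphi(P)$ with the following property. For all $0\le t<n$ and $1\le j\le k$ there is a map $\vartheta:U\to P$ such that
\[
d\bigl(\rho^t(x_j),\kappa(\vartheta(x))\bigr)<\epsilon\quad\text{for all }x=(x_1,\dots,x_k)\in U.
\]
\end{lemma}

\begin{proof}
Fix $\beta>0$ with $\beta<\epsilon/10$ and $\beta<\diam\varphi(P)/20$. By Theorem \ref{t:KOT} and Proposition \ref{p:iterate}, there are a mixing map $F:P\to P$ and an integer $m$ such that $d(\varphi\circ F,\varphi\circ f)<\beta$ and $\kappa=\varphi\circ F^m$ is $\epsilon$-crooked. Since $F$ is onto, $\kappa(P)=\varphi(P)$. Moreover,
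\begin{equation}\label{e:kappa}
d(\kappa\circ F,\rho\circ\kappa)<\beta.
\end{equation}
Choose $\delta>0$ so that $d(x,y)\le\delta$ implies $d(\kappa(x),\kappa(y))<\beta$. Choose $r<\delta/10$ as in Proposition \ref{p:factor}. Let $O_0$ and $O_1$ be arcs of length less than $r$, each contained in an open edge of $P$, such that
\begin{equation}\label{e:far}
\operatorname{dist}(\kappa(O_0),\kappa(O_1))>10\beta.
\end{equation}

Since $F$ is mixing, we can find $N\ge2$, points $a_\nu,b_\nu\in\operatorname{int}O_\nu$ for $\nu=0,1$, and a finite set $V\supset\{a_0,a_1\}$ meeting every open $r$-ball in $P$, such that
\[
F^N(V)\subset\operatorname{int}O_0\quad\text{and}\quad F^N(b_0),F^N(b_1)\in\operatorname{int}O_1.
\]
Follow $F^N$ by a map that is the identity outside $O_0\cup O_1$, maps each $O_\nu$ into itself, and collapses a sufficiently large subarc of $\operatorname{int}O_\nu$ to $a_\nu$. We obtain a map $H:P\to P$ with
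\[
d(H,F^N)<r,\qquad H(V)=\{a_0\},\qquad H(b_0)=H(b_1)=a_1.
\]
Put $R=\{a_0,a_1,b_0,b_1\}$. A coordinate of a point of a power of $P$ is \emph{raised} if it equals $b_0$ or $b_1$. To \emph{raise} a coordinate means to move it from $a_\nu$ to $b_\nu$ along $O_\nu$, and to \emph{lower} it means to move it back.

Subdivide $P$ so that all points of $V\cup R$ are vertices and all edges have length at most $\mu$, where $\mu$ is so small that
\begin{equation}\label{e:mu}
d(x,y)\le2\mu\quad\text{implies}\quad d(F^sx,F^sy)<r\ \text{ for }0\le s\le N.
\end{equation}
By a \emph{cell} we mean a vertex or a closed edge. Let $w$ be the number of cells of $P$. Choose a prime $q\ge11$ with $q^3\ge(1+11qw)^2$, and put $k=11q$.

\medskip\noindent\emph{The state space and the code.}
Let $S$ be the set of points of $P^k$ that have at most two coordinates outside $R$ and at most one coordinate outside $V\cup R$. This is a finite one-dimensional complex in which every vertex lies on an edge. Each cell $\sigma$ of $S$ is a product $\sigma_1\times\dots\times\sigma_k$ of cells of $P$, at most one of which is an edge. The \emph{label} of $\sigma$ is the set
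\[
\ell(\sigma)=\{(j,\sigma_j):\sigma_j\text{ is not a point of }R\}.
\]
It has at most two elements, so there are at most $(1+kw)^2\le q^3$ labels.

Identify $\{1,\dots,k\}$ with $\{1,\dots,11\}\times\mathbb F_q$. The graphs of the polynomials of degree at most two over $\mathbb F_q$ are $q^3$ sets of $11$ elements each, and any two of them share at most two elements. Assign different sets of this family to different labels. Let $C(\sigma)$ be the set assigned to $\ell(\sigma)$, with the indices $j$ that occur in $\ell(\sigma)$ removed. Then
\begin{equation}\label{e:code}
|C(\sigma)|\ge9,\qquad\text{and}\qquad |C(\sigma)\cap C(\sigma')|\le2\ \text{ if }\ell(\sigma)\ne\ell(\sigma').
\end{equation}

\medskip\noindent\emph{The map $g:S\to S$.}
For each vertex $x$ of $P$ choose $x^*\in V$ with $d(x^*,H(x))<r$, taking $x^*=H(x)\in\{a_0,a_1\}$ when $x\in V\cup R$. For a vertex $u$ of $S$, let $g(u)$ be the point $(u_1^*,\dots,u_k^*)$ with the coordinates in $C(u)$ raised. This makes sense because $u_j\in R$ for $j\in C(u)$. All coordinates of $g(u)$ lie in $V\cup R$, and at most one lies outside $R$. So $g(u)$ is a vertex of $S$.

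Let $e$ be an edge of $S$, oriented from $u$ to $v$, and let $i$ be the index for which $e_i$ is an edge. Then $i\notin C(e)$. For $j\ne i$ we have $u_j=v_j\in V\cup R$, and hence $u_j^*=v_j^*\in\{a_0,a_1\}$. Join $g(u)$ to $g(v)$ by the following path, moving one coordinate at a time.
\begin{enumerate}
\item[(i)] Raise the coordinates in $C(e)\setminus C(u)$.
\item[(ii)] Lower the coordinates in $C(u)\setminus C(e)$.
\item[(iii)] Move the $i$th coordinate from $u_i^*$ to $v_i^*$ along a shortest path.
\item[(iv)] Raise the coordinates in $C(v)\setminus C(e)$.
\item[(v)] Lower the coordinates in $C(e)\setminus C(v)$.
\end{enumerate}
At each moment, only the $i$th coordinate and the coordinate being moved can lie outside $R$, and only the latter can lie outside $V\cup R$. So this is an edge path in $S$. Since $\ell(e)\ne\ell(u)$, step (i) raises at least seven coordinates. Let $g$ map $e$ onto this path, spending equal time on each of its edges. We record three properties of $g(z)$ for $z\in e$.
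\begin{enumerate}
\item[(a)] For some $\sigma\in\{u,e,v\}$, all coordinates of $g(z)$ in $C(\sigma)$ are raised.
\item[(b)] For all but at most two indices $j$, the coordinate $g(z)_j$ lies in $R$ and is raised only if $j\in C(u)\cup C(e)\cup C(v)$.
\item[(c)] $d(g(z)_j,F^N(z_j))<9r$ for all $j$.
\end{enumerate}
For (a), take $\sigma=u$ during step (i), $\sigma=e$ during steps (ii)--(iv), and $\sigma=v$ during step (v). The exceptions in (b) are $i$ and the index being moved. If $j\ne i$, then $g(z)_j$ and $H(z_j)$ lie in the same arc $O_\nu$, which gives (c) for $j$. For $j=i$, note that $d(u_i^*,F^Nu_i)<2r$ and $d(v_i^*,F^Nv_i)<2r$. By \eqref{e:mu}, $d(u_i^*,v_i^*)<5r$. Hence $d(g(z)_i,u_i^*)<6r$, and (c) follows from another use of \eqref{e:mu}.

\medskip\noindent\emph{Reading the code.}
For $t=lN+s$ with $l\ge0$ and $0\le s<N$, put $\tau_t=F^s\circ g^l:S\to P^k$. By \eqref{e:kappa} and (c), $d(\kappa\circ\tau_{t+1},\rho\circ\kappa\circ\tau_t)\le2\beta$. Proposition \ref{p:shadow} gives a map $\Phi:S\to E^k$ such that
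\begin{equation}\label{e:Phi}
\Phi\circ g=\rho^N\circ\Phi\quad\text{and}\quad d(\rho^t\circ\Phi,\kappa\circ\tau_t)\le2\beta\ \text{ for all }t\ge0.
\end{equation}

\begin{claim}\label{c:bits}
Suppose that $\Phi(z)=\Phi(z')$. If $z_j$ and $z_j'$ lie within $\mu$ of points $x,x'\in R$, respectively, then $x=x'$.
\end{claim}
\begin{proof}[Proof of \ref{c:bits}]\renewcommand{\qedsymbol}{}
By \eqref{e:Phi}, $d(\kappa\tau_t(z),\kappa\tau_t(z'))\le4\beta$ for all $t$. Taking $t=0$, we get $d(\kappa(x),\kappa(x'))\le6\beta$. By \eqref{e:far}, the points $x$ and $x'$ lie in the same arc $O_\nu$.

By (c) and \eqref{e:mu}, $\tau_N(z)_j=g(z)_j$ lies within $10r<\delta$ of $F^Nx$, and likewise for $z'$ and $x'$. Taking $t=N$, we get $d(\kappa F^Nx,\kappa F^Nx')\le6\beta$. Since $F^Na_\nu\in O_0$ and $F^Nb_\nu\in O_1$, it follows from \eqref{e:far} that $x=x'$.
\end{proof}

\begin{claim}\label{c:decode}
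If $\Phi(z)=\Phi(z')$, then $d(\tau_t(z)_j,\tau_t(z')_j)<r$ for all $t$ and $j$.
\end{claim}
\begin{proof}[Proof of \ref{c:decode}]\renewcommand{\qedsymbol}{}
Let $z$ lie on an edge $e$ with ends $u,v$, and let $z'$ lie on an edge $e'$ with ends $u',v'$. Choose $\sigma\in\{u,e,v\}$ by (a). Since $\Phi(g(z))=\Phi(g(z'))$, Claim \ref{c:bits} applies to $g(z)$ and $g(z')$. Together with (b) for $z'$, it shows that at least $9-2=7$ elements of $C(\sigma)$ lie in $C(u')\cup C(e')\cup C(v')$. Hence $|C(\sigma)\cap C(\sigma')|\ge3$ for some $\sigma'\in\{u',e',v'\}$. By \eqref{e:code}, $\ell(\sigma)=\ell(\sigma')$.

For each $j$, the point $z_j$ is within $\mu$ of every point of $\sigma_j$, and $z_j'$ is within $\mu$ of every point of $\sigma_j'$. If $j$ occurs in the common label, then $\sigma_j=\sigma_j'$. Otherwise $\sigma_j$ and $\sigma_j'$ are points of $R$, and they are equal by Claim \ref{c:bits}. In both cases $d(z_j,z_j')\le2\mu$. The same argument applies to $g^l(z)$ and $g^l(z')$ for every $l$, so the claim follows from \eqref{e:mu}.
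\end{proof}

\noindent\emph{The new model.}
Form a directed graph whose nodes are the edges of $S$, with an arrow from $e$ to $e'$ if $e'\subset g(e)$. Take a strongly connected component from which no arrow leaves. Let $\mathcal E$ be one of its cyclic classes, and let $P'=\bigcup\mathcal E$. If $l\ge2$ is a sufficiently large multiple of the period of the component, then $g^l(e)=P'$ for every $e\in\mathcal E$. In particular, $P'$ is connected. Put $f'=g^l|P'$, $\varphi'=\Phi|P'$ and $n=lN$.

The map $g$ divides each edge into at least two equal parts and maps each part linearly onto an edge. So every arc in $P'$ contains a subarc that some iterate of $f'$ maps onto an edge in $\mathcal E$. Thus $f'$ is exact. The set $P'$ contains the image of an edge under $g$, and hence two points whose $j$th coordinates are $a_\nu$ and $b_\nu$ for some $j$ and $\nu$. By Claim \ref{c:bits}, $\varphi'$ is not constant. By \eqref{e:Phi}, $(P',f',\varphi')$ is a model in $(E^k,\rho^n)$.

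Finally, fix $t<n$ and $j$. By Claim \ref{c:decode} and Proposition \ref{p:factor}, there is a map $\vartheta$ from a neighborhood of $\varphi'(P')$ to $P$ such that $d(\vartheta(\varphi'(z)),\tau_t(z)_j)<\delta$ for $z\in P'$. By \eqref{e:Phi},
\[
d\bigl(\rho^t(x_j),\kappa(\vartheta(x))\bigr)\le3\beta<\epsilon\quad\text{for }x\in\varphi'(P').
\]
There are finitely many pairs $(t,j)$, so every sufficiently small compact neighborhood $U$ of $\varphi'(P')$ has the required property.
\end{proof}

\section{An expansive action on a hereditarily indecomposable compactum}\label{s:bing}

\subsection{A sequence of models}
Let $D$ denote multiplication by $2$ on any torus. For $j\ge0$ we construct integers $B_j$ and $T_j$, a coordinate subtorus $E_j\subset\T^{B_j}$, a model $(P_j,f_j,\varphi_j)$ in $(E_j,D^{T_j})$, and a compact neighborhood $U_j$ of $\varphi_j(P_j)$ in $E_j$.

Let $B_0=T_0=1$, $E_0=U_0=P_0=\T$, $f_0=D$ and $\varphi_0=\mathrm{id}$. Given the objects with index $j$, choose a positive $\epsilon_j<2^{-T_j-j}$ so that $U_j$ contains the $\epsilon_j$-neighborhood of $\varphi_j(P_j)$ in $E_j$. Apply Lemma \ref{l:coding} with $\epsilon=\epsilon_j$. It gives integers $k_j,n_j$, an $\epsilon_j$-crooked map $\kappa_j:P_j\to\varphi_j(P_j)$, the next model, and its neighborhood $U_{j+1}$. Put
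\[
T_{j+1}=n_jT_j,\qquad B_{j+1}=(k_j+2)B_j,\qquad E_{j+1}=\{0\}\times E_j^{k_j}\times\{0\}\subset(\T^{B_j})^{k_j+2},
\]
and identify $E_j^{k_j}$ with $E_{j+1}$. Thus a point of $E_{j+1}$ consists of $k_j+2$ blocks of length $B_j$, the first and the last of which are zero. By Lemma \ref{l:coding} and the choice of $\epsilon_j$,
\begin{equation}\label{e:nest}
\begin{gathered}
\text{if $y\in U_{j+1}\cup\{0\}$ and $0\le s<n_j$,}\\
\text{then every block of $D^{sT_j}y$ lies in $U_j\cup\{0\}$.}
\end{gathered}
\end{equation}

\subsection{The action}
Every odometer is a factor of a Toeplitz subshift; see \cite{Downarowicz}. Take such subshifts for the odometers $\varprojlim\Z/B_j\Z$ and $\varprojlim\Z/T_j\Z$, and let $\Omega$ be their product with the product action of $\Z^2$. This is an expansive action on a zero-dimensional compactum. Each $\omega\in\Omega$ determines cosets
\[
\Lambda_0(\omega)\supset\Lambda_1(\omega)\supset\cdots
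\]
of the subgroups $B_j\Z\times T_j\Z$ of $\Z^2$. Each $\Lambda_j$ is a locally constant function of $\omega$. We choose the signs so that acting by $v\in\Z^2$ translates these cosets by $-v$.

Let $\mathcal A$ be the compact space of arrays $x:\Z^2\to\T$ such that $x(i,t+1)=2x(i,t)$ for all $i,t$. We call $i$ the \emph{row} and $t$ the \emph{time}. The group $\Z^2$ acts on $\mathcal A$ by $(vx)(u)=x(u+v)$. This action is expansive, since repeated doubling takes any two distinct points of $\T$ at least $1/4$ apart. Hence the diagonal action on $\Omega\times\mathcal A$ is expansive. Write
\[
x_j(i,t)=\bigl(x(i,t),x(i+1,t),\dots,x(i+B_j-1,t)\bigr)\in\T^{B_j},
\]
and define
\[
X_j=\{(\omega,x)\in\Omega\times\mathcal A: x_j(i,t)\in U_j\cup\{0\}\text{ for all }(i,t)\in\Lambda_j(\omega)\}.
\]
These sets are closed and invariant, and $X_{j+1}\subset X_j$ by \eqref{e:nest}. Let $X=\bigcap_jX_j$, and let $X_\omega=\{x:(\omega,x)\in X\}$.

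\begin{proposition}\label{p:nondeg}
The compactum $X$ contains a nondegenerate continuum.
\end{proposition}
\begin{proof}
Fix $j$, $\omega$, and $(i,t)\in\Lambda_j(\omega)$. The two-sided orbits $(z_s)_{s\in\Z}$ of $f_j$ form a continuum, which projects onto $P_j$. Each such orbit determines an array $x\in\mathcal A$ that vanishes outside the rows $i,\dots,i+B_j-1$ and satisfies $x_j(i,t+sT_j)=\varphi_j(z_s)$ for all $s$. The resulting points $(\omega,x)$ form a continuum in $X_j$. It is nondegenerate because $\varphi_j$ is not constant.

Let $c$ be an expansive constant for $\Omega\times\mathcal A$. Some translate of this continuum has diameter greater than $c$ and still lies in $X_j$. A Hausdorff limit of such translates, as $j\to\infty$ along a subsequence, is a continuum in $X$ of diameter at least $c$.
\end{proof}

\begin{proposition}\label{p:fiber}
For every $\omega\in\Omega$, the compactum $X_\omega$ is hereditarily indecomposable and has dimension at most one.
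\end{proposition}
\begin{proof}
The first coordinates of the points of $\Lambda_j(\omega)$ divide the rows into intervals of length $B_j$, which we call $j$-blocks. We call the second coordinates $j$-times. Let $I_j$ be the $j$-block containing $0$, so that $I_0\subset I_1\subset\cdots$.

Suppose first that $\bigcup_jI_j\ne\Z$. Then some integer $i_0$ is the first row of a $j$-block for every $j$. The rows in $[i_0-B_j,i_0+B_j)$ form the last $j$-block of one $(j+1)$-block and the first $j$-block of the next. By the definition of $E_{j+1}$, every $x\in X_\omega$ vanishes on these rows at all $(j+1)$-times, and hence at all times. Since $j$ is arbitrary, $X_\omega=\{0\}$.

Now suppose that $\bigcup_jI_j=\Z$. Fix $M\ge1$, and let $\pi_M(x)$ be the restriction of $x\in X_\omega$ to $[-M,M]^2$, regarded as a point of a torus. Take any $j$ with $[-M,M]\cap\Z\subset I_j$. Let $t$ be the greatest $j$-time not exceeding $-M$, and let $t'$ be the greatest $(j+1)$-time not exceeding $t$. Then $t=t'+sT_j$ with $0\le s<n_j$. Let $i$ and $i'$ be the first rows of $I_j$ and $I_{j+1}$, and put $y(x)=x_{j+1}(i',t')$.

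We have $\pi_M(x)=L(x_j(i,t))$, where each coordinate of $L$ is a coordinate projection multiplied by a power of $2$ not exceeding $2^{T_j+2M}$. Moreover, $x_j(i,t)$ is a fixed block of $D^{sT_j}y(x)$. If it is the first or the last block, then $\pi_M$ is constant on $X_\omega$.

Otherwise, consider $Y=\{x\in X_\omega:y(x)\in U_{j+1}\}$. This set is closed and open in $X_\omega$, because $U_{j+1}$ is closed and open in $U_{j+1}\cup\{0\}$. Outside $Y$ we have $\pi_M=0$. On $Y$, Lemma \ref{l:coding} gives a map $\vartheta:U_{j+1}\to P_j$ such that
\begin{equation}\label{e:approx}
d(\pi_M,\,L\circ\kappa_j\circ\vartheta\circ y)\le2^{T_j+2M}\epsilon_j<2^{2M-j}.
\end{equation}

In either case, Proposition \ref{p:crooked} shows that $\pi_M$ is $3\cdot2^{2M-j}$-crooked on $X_\omega$. This holds for all large $j$. Hence, if $A$ and $B$ are intersecting subcontinua of $X_\omega$, one of $\pi_M(A)$ and $\pi_M(B)$ contains the other. One of the two inclusions holds for infinitely many $M$, and so, by compactness, $A\subset B$ or $B\subset A$.

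For the dimension, extend $\vartheta\circ y$ to $X_\omega$ by sending the complement of $Y$ to an isolated point added to $P_j$. If $\pi_M$ is constant, use a constant map instead. By \eqref{e:approx}, the image under $\pi_M$ of each fiber of this map has diameter at most $2^{2M-j+1}$. Taking first $M$ and then $j$ large, we obtain maps with arbitrarily small fibers from $X_\omega$ to polyhedra of dimension at most one. Therefore $\dim X_\omega\le1$.
\end{proof}

\begin{theorem}\label{t:bing}
The compactum $X$ is one-dimensional and hereditarily indecomposable, and $\Z^2$ acts on it expansively.
\end{theorem}
\begin{proof}
The action is the restriction of the expansive action on $\Omega\times\mathcal A$. Since $\Omega$ is zero-dimensional, every subcontinuum of $X$ lies in some $\{\omega\}\times X_\omega$. So $X$ is hereditarily indecomposable by Proposition \ref{p:fiber}. The same proposition and Hurewicz's inequality $\dim X\le\dim\Omega+\sup_\omega\dim X_\omega$ give $\dim X\le1$. Proposition \ref{p:nondeg} gives $\dim X\ge1$.
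\end{proof}

\end{document}
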